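\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\IND}{\mathbb{I}}
\newcommand{\HT}{\mathcal{H}}
\newcommand{\ts}{\widetilde{\sigma}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Sharp entropy inequalities for sums and products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Gavalakis and Kontoyiannis showed that an entropic sum-product inequality cannot hold with a coefficient larger than $4/3$, and Li has since proved one with coefficient $8/7$. We close this gap. If $X,X'$ are independent and identically distributed discrete random variables in a field of characteristic zero, then
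\[
2H(X+X')+H(XX')\geq 4H(X)-O(\log H(X)),
\]
as conjectured by Li for the real field. Hence $\max\{H(X+X'),H(XX')\}\geq\frac43H(X)-O(\log H(X))$. Both the coefficient and the order of the error term are optimal, already over the integers. The proof rests on a bound for the additive energy of a planar set that lies on few lines through the origin. We also improve the ring Pl\"unnecke--Ruzsa inequality of Li, Gavalakis and Kontoyiannis, for both differential and discrete entropy. For a sum of $m$ products of $n$ factors, the loss is reduced from order $mn^2$ to order $mn$, which is the best possible order in the discrete case.
\end{abstract}

\section{Introduction}

\subsection{Sum-product phenomena and entropy inequalities}

Erd\H{o}s and Szemer\'edi~\cite{ES} discovered that a finite set $A$ of integers must grow polynomially under either addition or multiplication. A landmark in the subject is Solymosi's inequality~\cite{Sol} for finite sets of positive reals,
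\begin{equation}\label{eq:sol}
|A+A|^2\,|A\cdot A|\geq \frac{|A|^4}{4\lceil\log_2|A|\rceil},
\end{equation}
which gives $\max\{|A+A|,|A\cdot A|\}\geq|A|^{4/3-o(1)}$. The exponent has been raised slightly, beginning with~\cite{KS}. Its optimal value is unknown, though over $\R$ it is less than $2$~\cite{BSSZ}.

Since the work of Ruzsa~\cite{Ruz} and Tao~\cite{Tao}, many inequalities for the cardinalities of sumsets have been matched by inequalities for the entropies of independent sums. In this spirit, Goh~\cite{Goh} conjectured that there is an $\varepsilon>0$ such that, for independent and identically distributed (i.i.d.)\ discrete real random variables $X,X'$,
\begin{equation}\label{eq:goh}
\max\{H(X+X'),H(XX')\}\geq(1+\varepsilon-o(1))H(X),\qquad\text{as }H(X)\to\infty.
\end{equation}
Li, Gavalakis and Kontoyiannis~\cite{LGK} showed that $\varepsilon$ can be at most $1/3$. Gavalakis, Goh and Kontoyiannis~\cite{GGK} obtained lower bounds that involve the min-entropy of $X$. Li~\cite{Li} then proved~\eqref{eq:goh}, with $\varepsilon=1/7$ over $\R$ and $\varepsilon=1/9$ over any field of characteristic zero. These are the best previous bounds known to us. Li also conjectured that the entropic form of~\eqref{eq:sol} holds, which would give $\varepsilon=1/3$.

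The other sum-product result of~\cite{LGK} is an upper bound. Their general ring Pl\"unnecke--Ruzsa inequality controls the entropy of a sum of products of i.i.d.\ random variables by additive and multiplicative doubling constants. Its discrete form was obtained independently by M\'ath\'e and O'Regan~\cite{MO}. We sharpen both sum-product results of~\cite{LGK}.

\subsection{Outline of main results}

Section~\ref{s:prelim} collects background material. The new results are in Sections~\ref{s:energy}--\ref{s:ring}.

\medskip\noindent
{\bf Additive energy on concurrent lines.}
In Section~\ref{s:energy} we show that a planar set lying on $L$ lines through the origin, with at most $\tau\leq L^2$ points on each, has additive energy $O(L^3\tau^2)$ up to logarithmic factors. This replaces the geometric step in the proof of~\eqref{eq:sol} by a statement about typical pairs of points.

\medskip\noindent
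{\bf The sharp entropic sum-product inequality.}
Section~\ref{s:main} contains the main result, Theorem~\ref{t:main}. In every field of characteristic zero,
\[
2H(X\pm X')+H(XX')\geq4H(X)-C\log(2+H(X)),
\]
for an absolute constant $C$. This proves Li's conjecture and shows that the optimal value in~\eqref{eq:goh} is $\varepsilon=1/3$. We also show that the logarithmic term is necessary, and we find all possible limits of the pair $(H(X+X'),H(XX'))/H(X)$.

\medskip\noindent
{\bf A linear ring Pl\"unnecke--Ruzsa inequality.}
In Section~\ref{s:ring}, which is independent of Sections~\ref{s:energy} and~\ref{s:main}, we replace the coefficient $(n+2)(n-1)$ in the ring inequality of~\cite{LGK} by $6n-8$. The resulting order of growth is optimal for discrete entropy. We do not determine the best constants.

\section{Preliminaries and some prior work}\label{s:prelim}

Logarithms are natural, and $x_+=\max\{x,0\}$. The letter $C$ and the $O(\cdot)$ notation refer to absolute constants, unless stated otherwise, and $C$ may change from line to line. All entropies are assumed to exist and to be finite.

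\subsection{Combinatorial background}

The \emph{additive energy} of a finite subset $P$ of an abelian group is
\[
E(P)=|\{(v_1,v_2,v_3,v_4)\in P^4:v_1+v_2=v_3+v_4\}|.
\]
Solymosi's proof of~\eqref{eq:sol} starts from the observation that, if $A\cdot A$ is small, then $A\times A$ has many points on some family of lines through the origin. If there are $L$ such lines with $\tau$ points each, then the sums of points on \emph{neighbouring} lines are distinct, and so $|A+A|^2\geq(L-1)\tau^2$.

We keep the first observation. The second does not pass directly to entropy, because two independent points rarely lie on neighbouring lines, and entropy is insensitive to rare events.

\subsection{Discrete entropy}

We write $p_Z$ for the probability mass function of $Z$. Three standard facts will be used:
\begin{align}
H(Z)&\geq-\log\|p_Z\|_2^2,\label{eq:renyi}\\
H(Z)&\leq1+\log(1+\E Z),\quad\text{if $Z$ takes values in }\{0,1,2,\ldots\},\label{eq:geom}\\
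\|\mu*\nu\|_2^2&\leq\|\mu*\mu\|_2\,\|\nu*\nu\|_2.\label{eq:cs}
\end{align}
In~\eqref{eq:cs}, $\mu$ and $\nu$ are finitely supported mass functions on an abelian group. It follows from Parseval's identity and the Cauchy--Schwarz inequality.

\subsection{Fourier projections}\label{s:fourier}

Let $\Gamma$ be a finitely generated subgroup of $\C^2$. Its dual is a torus $\T$, which we regard as a probability space under Haar measure. Each $\gamma\in\Gamma$ defines a character $\chi_\gamma$ of $\T$, and the \emph{spectrum} of $g\in L^2(\T)$ is the set of $\gamma$ with $\widehat g(\gamma)\neq0$.

For $\Sigma\subset\C^2$, let $\Pi_\Sigma$ be the orthogonal projection onto the functions with spectrum in $\Sigma$, and let $\|\Pi_\Sigma\|_q$ be its norm on $L^q(\T)$. Note that $\Pi_{\Sigma\cap\Sigma'}=\Pi_\Sigma\Pi_{\Sigma'}$. A \emph{line} will always mean a one-dimensional complex subspace of $\C^2$.

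\begin{lemma}\label{l:indep}
Let $f,f'$ be trigonometric polynomials with spectra in distinct lines $\ell,\ell'$. Then every bounded Borel function of $f$ has spectrum in $\ell$, and $f,f'$ are independent random variables.
\end{lemma}

\noindent{\sc Proof. }
Polynomials in $f$ and $\bar f$ have spectrum in the group $\ell\cap\Gamma$. Since $f$ is bounded, they are dense in the space of square-integrable functions of $f$. This proves the first claim. Since $\ell\cap\ell'=\{0\}$, Parseval's identity now gives $\E[\phi(f)\phi'(f')]=\E[\phi(f)]\,\E[\phi'(f')]$ for all bounded Borel $\phi,\phi'$.
\qed\medskip

The next lemma is the classical theorem of M.~Riesz and Bochner on conjugate functions; see~\cite[Chapter~8]{Rud}. We need the dependence on $q$, so we recall Cotlar's argument~\cite{Cot}.

\begin{lemma}\label{l:riesz}
Let $\psi:\C^2\to\R$ be $\R$-linear, and let $q\geq2$ be a power of $2$. Then $\|\Pi_{\{\psi=0\}}\|_q\leq1$ and $\|\Pi_{\{\psi>0\}}\|_q\leq q$.
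\end{lemma}

\noindent{\sc Proof. }
The operator $\Pi_0=\Pi_{\{\psi=0\}}$ averages over a closed subgroup of $\T$, so it is a contraction. Let $\HT$ be the Fourier multiplier $-i\,\mathrm{sgn}\,\psi$, and let $c_q$ be its $L^q$ norm on real trigonometric polynomials. Clearly $c_2\leq1$.

If $g$ is a real trigonometric polynomial, then $v=(g+i\HT g)^2$ has spectrum in $\{\psi\geq0\}$, and $\Pi_0v=(\Pi_0g)^2$. Taking imaginary parts in $\HT v=-i(v-\Pi_0v)$ gives
\[
(\HT g)^2=g^2+2\HT(g\HT g)-(\Pi_0g)^2\leq g^2+2\HT(g\HT g).
\]
Hence $\|\HT g\|_{2q}^2\leq\|g\|_{2q}^2+2c_q\|g\|_{2q}\|\HT g\|_{2q}$. So $c_{2q}\leq2c_q+1$, and $c_q\leq q-1$ by induction. On complex functions $\HT$ therefore has norm at most $2(q-1)$. Finally, $\Pi_{\{\psi>0\}}=\frac12(I-\Pi_0+i\HT)$.
\qed

\section{Additive energy on concurrent lines}\label{s:energy}

The aim of this section is the following estimate.

\begin{theorem}\label{t:energy}
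Suppose a finite set $P\subset\C^2\setminus\{0\}$ is covered by $L\geq2$ lines, each containing at most $\tau$ points of $P$, where $1\leq\tau\leq L^2$. Then
\[
E(P)\leq C(\log 2L)^C\,L^3\tau^2.
\]
\end{theorem}

Only the logarithmic factor can be improved. Indeed, let $P$ consist of the first $\tau$ multiples of each primitive vector in $\{1,\ldots,n\}^2$. Then $L$ is of order $n^2$ and $|P+P|=O(L\tau^2)$, so $E(P)\geq|P|^4/|P+P|$ has order at least $L^3\tau^2$.

The proof is modelled on the cell decomposition proof of the Szemer\'edi--Trotter theorem~\cite{CEGSW}, with the cells placed in frequency space. Decompositions into frequency sectors are a familiar tool in Euclidean harmonic analysis~\cite{Cor}, and a different frequency decomposition is used to count incidences in~\cite{GSW}.

\subsection{Cutting frequency space}

Let $\Gamma$ be as in Section~\ref{s:fourier}.

\begin{lemma}\label{l:cut}
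There is an absolute constant $A\geq1$ with the following property. Let $\ell_i=\{(x,r_ix):x\in\C\}$, $1\leq i\leq L$, be distinct lines, where $L\geq2$. Let $1\leq J\leq L$, and let $q\geq\max\{2,\log L\}$ be a power of $2$. Then there are at most $AJ$ disjoint sets $\Sigma_w\subset\C^2\setminus\{0\}$ such that:
\begin{enumerate}
\item[(i)] their union contains every nonzero point of $\Gamma$ on the lines $\ell_i$;
\item[(ii)] each $\Sigma_w$ meets at most $AL/J$ of the lines $\ell_i$;
\item[(iii)] $\|\Pi_{\Sigma_w}\|_q\leq q^A$ for each $w$.
\end{enumerate}
\end{lemma}

We first give the short proof for the real case, which is all that is needed for real-valued random variables. The general case uses a variant of the geometric separator construction of~\cite{MTTV}.

\medskip\noindent{\sc Proof in the real case. }
Suppose $\Gamma\subset\R^2$ and all the slopes $r_i$ are real. Choose $c_0<\cdots<c_J$ so that the intervals $(c_{w-1},c_w)$ cover the slopes and each contains at most $2L/J$ of them. Put
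\[
\Sigma_w=\{(x,y)\in\R^2:(y-c_{w-1}x)(y-c_wx)<0\}.
\]
Properties (i) and (ii) are clear. Each $\Sigma_w$ is a disjoint union of two intersections of two open half-planes, so $\|\Pi_{\Sigma_w}\|_q\leq2q^2$ by Lemma~\ref{l:riesz}.
\qed

\medskip\noindent{\sc Proof in general. }
Let $k=\lceil100\log L\rceil$. We subdivide $\C^2\setminus\{0\}$ recursively. Each cell carries a list of slopes, which includes the slope of every $\ell_i$ that meets it. Initially there is one cell, whose list contains all $L$ slopes. A cell whose list has size $n>200L/J$ is split as follows.

Take a closed disc of least radius that contains at least $n/100$ listed slopes. Let $c$ be its centre and $s$ its radius; $s>0$ because $n>200$. The concentric disc of radius $2s$ can be covered by $16$ discs of radius $s/\sqrt2$, so it contains at most $0.16n$ listed slopes. Dividing $[s,2s]$ into $k$ equal parts, we find $s\leq s_1<s_2\leq2s$ with $s_2/s_1\geq1+\frac1{2k}$, such that at most $n/k$ listed slopes satisfy $s_1<|r-c|\leq s_2$.

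Let $\eta=\frac1{5k}$, so that $(1+\eta)^2s_1\leq s_2$. Using a regular polygon, choose a function $N$ on $\C$ that is the maximum of $O(k)$ real linear forms and satisfies $|z|\leq N(z)\leq(1+\eta)|z|$. Define
\[
K=\{(x,y)\in\C^2:N(y-cx)\leq(1+\eta)s_1N(x)\}.
\]
A line of slope $r$ lies in $K$ if $|r-c|\leq s_1$, and it meets $K$ only at the origin if $|r-c|>s_2$. Split the cell into its part in $K$ and its part outside $K$. Give the first part the listed slopes with $|r-c|\leq s_2$, and the second those with $|r-c|>s_1$. Both new lists have size between $0.01n$ and $0.99n$, and their total size is at most $(1+1/k)n$. Membership in $K$ is determined by the signs of $O(k^2)$ real linear forms.

The recursion ends after at most $k$ generations, so the final lists have total size at most $(1+1/k)^kL\leq eL$. Each has size between $L/J$ and $200L/J$. Thus there are at most $eJ$ final cells, and they satisfy (i) and (ii).

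Each final cell is a union of faces of an arrangement of $d=O(k^3)$ hyperplanes through the origin of $\R^4$. We include the coordinate hyperplanes, so that all faces are pointed cones. There are $O(d^4)$ faces, and a chain of nonzero faces has at most four members. Barycentric subdivision therefore partitions the cell into $O(d^{16})$ relatively open simplicial cones. Each of these is an intersection of four sets of the form $\{\psi>0\}$ or $\{\psi=0\}$. By Lemma~\ref{l:riesz}, the projection onto the cell has norm $O(d^{16}q^4)$. Since $k=O(q)$ and $q\geq2$, this gives (iii).
\qed

\subsection{The energy bound}

\noindent{\sc Proof of Theorem~\ref{t:energy}. }
After a linear change of coordinates, the lines $\ell_1,\ldots,\ell_L$ are as in Lemma~\ref{l:cut}. Let $\Gamma$ be the group generated by $P$, and put
\[
f_i=\tau^{-1/2}\sum_{v\in P\cap\ell_i}\chi_v,\qquad F=\sum_{i=1}^Lf_i.
\]
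Then $E(P)=\tau^2\,\E|F|^4$. Also $\E f_i=0$, $\E|f_i|^2\leq1$ and $|f_i|\leq\tau^{1/2}\leq L$. Let $q$ be the least power of $2$ with $q\geq5\log_2L$, and let $\kappa=8Aq^A$.

\medskip\noindent\emph{Step 1: Level sets.}
Let $\beta$ range over the powers of $2$ with $1\leq\beta<L$; there are at most $q$ of them. Define
\[
g_{i,0}=f_i\,\IND_{\{|f_i|\leq1\}},\qquad g_{i,\beta}=f_i\,\IND_{\{\beta<|f_i|\leq2\beta\}}.
\]
Put $G_0=\sum_i(g_{i,0}-\E g_{i,0})$ and $G_\beta=\sum_i(g_{i,\beta}-\E g_{i,\beta})$, so that $F=G_0+\sum_\beta G_\beta$. By the pairwise independence in Lemma~\ref{l:indep},
\begin{equation}\label{eq:L2}
\E|G_0|^2\leq L,\qquad\E|G_\beta|^2\leq L.
\end{equation}
Since $|G_0|\leq2L$, we have $\E|G_0|^4\leq4L^3$. By the triangle inequality in $L^4$, it now suffices to prove that, for each $\beta$,
\begin{equation}\label{eq:goal}
\E|G_\beta|^4=O(\kappa^2L^3).
\end{equation}
Fix $\beta$ and omit it from the subscripts. Then $|G|\leq4\beta L$, and $\PP(g_i\neq0)\leq\beta^{-2}$ by Chebyshev's inequality.

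\medskip\noindent\emph{Step 2: A tail bound.}
Let $\kappa\beta\leq\lambda\leq4\beta L$. Apply Lemma~\ref{l:cut} with $J=\lfloor\lambda/(\kappa\beta)\rfloor$, which satisfies $1\leq J\leq L$ and $J\geq\lambda/(2\kappa\beta)$. Write $\Pi_w=\Pi_{\Sigma_w}$, let $I_w$ be the set of $i$ for which $\ell_i$ meets $\Sigma_w$, and define
\[
N_w=\sum_{i\in I_w}\IND_{\{g_i\neq0\}},\qquad
S_w=\IND_{\{N_w\leq1\}}\sum_{i\in I_w}g_i,\qquad
B_w=\IND_{\{N_w\geq2\}}\sum_{i\in I_w}g_i.
\]
By Lemma~\ref{l:indep}, $g_i$ has spectrum in $\ell_i$. So $\Pi_wg_i=0$ for $i\notin I_w$, and $\sum_w\Pi_wg_i=g_i-\E g_i$ by property~(i). Therefore,
\[
G=S+B,\qquad\text{where}\quad S=\sum_w\Pi_wS_w,\quad B=\sum_w\Pi_wB_w.
\]

We estimate $S$ in $L^q$. Since $|S_w|\leq2\beta$, property~(iii) gives $\|S\|_q\leq AJ\cdot q^A\cdot2\beta\leq\lambda/4$. By Markov's inequality,
\[
\PP(|S|>\lambda/2)\leq2^{-q}\leq L^{-5}.
\]

We estimate $B$ in $L^2$. Pointwise,
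\[
|B_w|^2\leq4\beta^2N_w^2\,\IND_{\{N_w\geq2\}}\leq8\beta^2N_w(N_w-1).
\]
Pairwise independence and property~(ii) give $\E[N_w(N_w-1)]\leq(AL/J)^2\beta^{-4}$. The $\Pi_w$ are orthogonal projections with mutually orthogonal ranges, so
\[
\E|B|^2\leq\sum_w\E|B_w|^2\leq\frac{8A^3L^2}{J\beta^2}\leq\frac{16A^3\kappa L^2}{\beta\lambda}.
\]
Applying Chebyshev's inequality to $B$ and adding the two estimates, we obtain
\begin{equation}\label{eq:tail}
\PP(|G|>\lambda)\leq L^{-5}+\frac{64A^3\kappa L^2}{\beta\lambda^3}.
\end{equation}

\medskip\noindent\emph{Step 3: Integration.}
For $\lambda<\kappa\beta$ we use the bound $\PP(|G|>\lambda)\leq L/\lambda^2$ from~\eqref{eq:L2}, and for larger $\lambda$ we use~\eqref{eq:tail}. This gives
\[
\E|G|^4=\int_0^{4\beta L}4\lambda^3\,\PP(|G|>\lambda)\,d\lambda
\leq2\kappa^2\beta^2L+(4\beta L)^4L^{-5}+1024A^3\kappa L^3.
\]
Since $\beta<L$, this proves~\eqref{eq:goal}.
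\qed

\section{The sharp entropic sum-product inequality}\label{s:main}

We now state the main result.

\begin{theorem}[Entropic Solymosi inequality]\label{t:main}
Let $X,X'$ be i.i.d.\ discrete random variables with finite entropy, taking values in a field of characteristic zero. For every nonzero element $c$ of the field,
\begin{equation}\label{eq:main}
2H(X+cX')+H(XX')\geq4H(X)-C\log(2+H(X)),
\end{equation}
where $C$ is an absolute constant. In particular,
\begin{equation}\label{eq:max}
\max\{H(X+X'),H(XX')\}\geq\tfrac43H(X)-C\log(2+H(X)).
\end{equation}
\end{theorem}

Some assumption on the field is needed, as the uniform distribution on a large finite field shows. Taking $X$ uniform on a finite set $A\subset\C$ and $c=-1$, we also obtain
\[
|A-A|^2\,|A\cdot A|\geq\frac{|A|^4}{(2+\log|A|)^C}.
\]
Solymosi's argument does not apply to difference sets; see~\cite{KR} for earlier bounds in that case.

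The proof has two parts. We first turn Theorem~\ref{t:energy} into an entropy inequality for random points in the plane. We then construct a suitable random point from $X$.

\subsection{Sums of random points in the plane}

Let $V$ be a discrete random vector in $\C^2$ whose first coordinate is almost surely nonzero, and let $T=V_2/V_1$ be its slope. Define the random variables
\[
\rho=-\log p_T(T),\qquad t=-\log p_{V|T}(V|T),
\]
and the quantity
\[
\Phi(V)=H(T)+2H(V|T)-\tfrac32\,\E(t-2\rho)_+.
\]
Here $H(T)+2H(V|T)$ corresponds to $\log(L\tau^2)$, and the last term is a penalty for violating the condition $\tau\leq L^2$.

\begin{proposition}\label{p:plane}
If $U$ and $V$ are independent random vectors of this kind, then
\[
H(U+V)\geq\tfrac12\Phi(U)+\tfrac12\Phi(V)-C\log(2+H(U)+H(V)).
\]
\end{proposition}

\noindent{\sc Proof. }
As in~\cite{Li}, we split each distribution into nearly uniform pieces, at logarithmic cost. Let $Q=(\lfloor\rho\rfloor,\lfloor t\rfloor)$, which is a function of $V$. Since $\E(\rho+t)=H(V)$, the bound~\eqref{eq:geom} gives $H(Q)\leq2+2\log(1+H(V))$.

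Fix a value $(j,k)$ of $Q$ with probability $\pi>0$. Let $\mu_{jk}$ be the conditional mass function of $V$ given this value, and let $P$ be its support. The set $P$ lies on at most $e^{j+1}$ lines and has at most $e^{k+1}$ points on each. Moreover, $\mu_{jk}\leq e^{-j-k}/\pi$. Apply Theorem~\ref{t:energy} with $\tau=e^{k+1}$ and $L=\lceil e^{1+\max\{j,k/2\}}\rceil$, adding unused lines if necessary. It gives
\begin{align*}
\|\mu_{jk}*\mu_{jk}\|_2^2&\leq\pi^{-4}e^{-4j-4k}E(P)\\
&\leq\pi^{-4}(2+j+k)^C\exp\big(-j-2k+\tfrac32(k-2j)_+\big).
\end{align*}
Take logarithms and average over $Q$. Replacing $j,k$ by $\rho,t$ in the exponential costs $O(1)$, so Jensen's inequality yields
\begin{align}
\E\big[-\log\|\mu_Q*\mu_Q\|_2^2\big]&\geq\Phi(V)-4H(Q)-C\log(2+H(V))\notag\\
&\geq\Phi(V)-C\log(2+H(V)).\label{eq:pieces}
\end{align}
Define $Q'$ and $\nu_{Q'}$ from $U$ in the same way. By~\eqref{eq:renyi} and~\eqref{eq:cs},
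\begin{align*}
H(U+V)\geq H(U+V|Q,Q')&\geq\E\big[-\log\|\mu_Q*\nu_{Q'}\|_2^2\big]\\
&\geq\tfrac12\E\big[-\log\|\mu_Q*\mu_Q\|_2^2\big]+\tfrac12\E\big[-\log\|\nu_{Q'}*\nu_{Q'}\|_2^2\big].
\end{align*}
The result follows from~\eqref{eq:pieces} and its counterpart for $U$.
\qed

\subsection{From products to slopes}

Two pairs with the same product form a singular $2\times2$ matrix, so they give two points on a common line. We may take these points to be either the rows or the columns. Choosing whichever have the less likely slope keeps the penalty in $\Phi$ bounded.

\begin{lemma}\label{l:matrix}
Let $X,X'$ be i.i.d.\ discrete random variables in $\C\setminus\{0\}$. There is a random vector $V=(V_1,V_2)$, with each coordinate distributed as $X$, such that
\[
\Phi(V)\geq4H(X)-H(XX')-6.
\]
\end{lemma}

\noindent{\sc Proof. }
Write $p=p_X$. Let $M$ be a random $2\times2$ matrix in which $(M_{11},M_{22})$ and $(M_{12},M_{21})$ are conditionally independent copies of $(X,X')$ given the product $XX'$. Thus $M$ is singular, and for singular $m$ with all entries in the support of $X$,
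\begin{equation}\label{eq:pM}
p_M(m)=\frac{p(m_{11})p(m_{22})p(m_{12})p(m_{21})}{p_{XX'}(m_{12}m_{21})}\leq p(m_{11})p(m_{22}).
\end{equation}
We have $H(M)=4H(X)-H(XX')$. The law of $M$ is invariant under swapping the rows, swapping the columns, and transposition.

Let $R=M_{12}/M_{11}$ be the common slope of the rows, and $S=M_{21}/M_{11}$ that of the columns. By transposition, $R$ and $S$ have the same mass function, say $\nu$. Swapping the columns inverts $R$ and fixes $S$, while swapping the rows inverts $S$ and fixes $R$. Hence $\nu(r)=\nu(1/r)$, and both swaps preserve the event $\{\nu(R)\leq\nu(S)\}$.

Let $\widetilde M=M$ on this event, and let $\widetilde M$ be the transpose of $M$ otherwise. The law of $\widetilde M$ is again invariant under both swaps. Since $\widetilde M_{11}=M_{11}$, every entry of $\widetilde M$ is distributed as $X$.

Let $V$ be the first row of $\widetilde M$, and let $T$ be its slope. The second row has the same slope and the same law, so
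\begin{equation}\label{eq:rows}
H(T)+2H(V|T)\geq H(\widetilde M)\geq H(M)-\log2=4H(X)-H(XX')-\log2.
\end{equation}

It remains to bound the penalty. Since $T\in\{R,S\}$, we have $p_T\leq2\nu$. By construction, $\nu(T)=\min\{\nu(R),\nu(S)\}$. Therefore $p_T(T)^2\leq4\nu(R)\nu(S)$, and
\[
t-2\rho\leq\Delta_1+\Delta_2+\log4,\qquad\text{where}\quad
\Delta_1=\log\frac{p(M_{11})}{p_{V|T}(V|T)},\quad
\Delta_2=\log\frac{\nu(R)\nu(S)}{p(M_{11})}.
\]
Given $T$, the vector $V$ is determined by its first coordinate $M_{11}$, so $\E e^{\Delta_1}\leq1$. The matrix $M$ is determined by $(M_{22},R,S)$, so~\eqref{eq:pM} gives
\[
\E e^{\Delta_2}\leq\sum_{x,r,s}p(x)\nu(r)\nu(s)=1.
\]
As $x_+\leq e^x$, it follows that $\E(t-2\rho)_+\leq2+\log4$. Together with~\eqref{eq:rows}, this proves the lemma.
\qed\medskip

We can now prove an inequality for two different distributions.

\begin{theorem}\label{t:two}
Let $X,X',Y,Y'$ be independent discrete random variables in $\C\setminus\{0\}$, with $X'$ distributed as $X$ and $Y'$ distributed as $Y$. Then
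\[
4H(X+Y)+H(XX')+H(YY')\geq4H(X)+4H(Y)-C\log(2+H(X)+H(Y)).
\]
\end{theorem}

\noindent{\sc Proof. }
Let $V$ and $U$ be independent vectors given by Lemma~\ref{l:matrix} for $X$ and $Y$, respectively. Each coordinate of $U+V$ is distributed as $X+Y$, so $H(U+V)\leq2H(X+Y)$. Also $H(V)\leq2H(X)$ and $H(U)\leq2H(Y)$. Now apply Proposition~\ref{p:plane}.
\qed

\medskip\noindent{\sc Proof of Theorem~\ref{t:main}. }
The field generated by $c$ and the support of $X$ is countable and has characteristic zero, so we may embed it in $\C$. If $X\neq0$ almost surely, then~\eqref{eq:main} is Theorem~\ref{t:two} with $Y$ distributed as $cX$.

The reduction to this case was noted in~\cite{Li}, and we repeat it to keep track of the error term. We may assume that $\theta=\PP(X\neq0)>0$. Let $X_*,X_*'$ be i.i.d., with the law of $X$ given $X\neq0$, and write $H_*=H(X_*)$. Then $\theta H_*\leq H(X)\leq\theta H_*+\log2$. Conditioning on which of $X,X'$ vanish gives
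\begin{align*}
2H(X+cX')+H(XX')&\geq4\theta(1-\theta)H_*+\theta^2\big[2H(X_*+cX_*')+H(X_*X_*')\big]\\
&\geq4\theta H_*-C\theta\log(2+H_*).
\end{align*}
By concavity, $\theta\log(2+H_*)\leq\log(2+\theta H_*)\leq\log(2+H(X))$. This proves~\eqref{eq:main}, and~\eqref{eq:max} follows on taking $c=1$.
\qed

\subsection{Optimality}

Write $[n]=\{1,\ldots,n\}$. A small adjustment to the example in~\cite[Section~8]{LGK} shows that the error term in Theorem~\ref{t:main} has the right order.

\begin{example}
By Erd\H{o}s's multiplication table theorem (see~\cite{Ford}), there is a $b>0$ such that $|[n]\cdot[n]|\leq n^2/(\log n)^b$ for all large $n$. Put $\eta=b\log\log n/\log n$ and $\theta=2/(3-\eta)$. Let $X$ be uniform on $[n]$ with probability $\theta$, and zero otherwise. Then $H(X)=\theta\log n+O(1)$, and
\[
H(X+X')\leq\theta(2-\theta)\log n+O(1),\qquad H(XX')\leq\theta^2(2-\eta)\log n+O(1).
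\]
Since $\theta(2-\eta)=2-\theta\leq\frac43-\frac29\eta$, we obtain
\[
\max\{H(X+X'),H(XX')\}\leq\tfrac43H(X)-\tfrac{4b}{27}\log H(X)+O(1).
\]
\end{example}

To first order, Theorem~\ref{t:main} is the only nontrivial relation among the three entropies.

\begin{corollary}
Over the integers, or over any field of characteristic zero, the set of limit points of
\[
\Big(\frac{H(X+X')}{H(X)},\frac{H(XX')}{H(X)}\Big),\qquad\text{as }H(X)\to\infty,
\]
is the triangle $\{(x,y):x\leq2,\ y\leq2,\ 2x+y\geq4\}$.
\end{corollary}

\noindent{\sc Proof. }
Every limit point lies in the triangle, by Theorem~\ref{t:main} and the bound $H(X,X')=2H(X)$. For the converse, fix $\theta\in(0,1]$ and $\alpha\in[0,1]$. Let $B_n$ consist of $n$ primes, the first larger than $n$ and each later one more than three times the previous one. Let $X$ be zero, uniform on $[n]$, or uniform on $B_n$, with probabilities $1-\theta$, $\theta\alpha$ and $\theta(1-\alpha)$, respectively.

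Conditioning on the components of $X$ and $X'$ changes each entropy by $O(1)$. Given these components, a sum or nonzero product involving an element of $B_n$ has at most two representations. A product of two elements of $[n]$ has $n^{o(1)}$ representations, by the divisor bound. Hence $H(X)$, $H(X+X')$ and $H(XX')$, divided by $\log n$, tend to $\theta$, $2\theta-\theta^2\alpha^2$ and $2\theta^2$, respectively. The resulting points $(2-\theta\alpha^2,2\theta)$ are dense in the triangle, and the set of limit points is closed.
\qed

\section{A linear ring Pl\"unnecke--Ruzsa inequality}\label{s:ring}

Let $X,X'$ be i.i.d.\ real random variables with a density, and suppose that $\log|X|$ is integrable, with mean $\lambda$. Writing $h$ for differential entropy, the doubling constants of~\cite{LGK} are
\[
\sigma=h(X+X')-h(X),\qquad\delta=h(X-X')-h(X),\qquad\ts=h(XX')-h(X)-\lambda.
\]
For a discrete, almost surely nonzero $X$ in an integral domain, we use the same definitions with $H$ in place of $h$ and with $\lambda=0$. In both cases, $\ts=I(X;XX')$.

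\begin{theorem}\label{t:ring}
Let $m\geq1$ and $n\geq2$, and let the $X_{ij}$ be independent copies of $X$. Then
\[
h\Big(\sum_{i=1}^m\prod_{j=1}^nX_{ij}\Big)\leq h(X_{11}\cdots X_{1n})+(m-1)\big[(6n-8)\ts+(n-1)\delta+\sigma\big].
\]
In the discrete case, the same bound holds with $H$ in place of $h$.
\end{theorem}

Theorems~7.6 and~7.7 of~\cite{LGK} have $(n+2)(n-1)$ in place of $6n-8$. The difference between the two coefficients is $(n-2)(n-3)$, so the new bound is never weaker, and its coefficient is strictly smaller for all $n\geq4$.

We use the same algebraic identity as~\cite{LGK,MO}, but we apply it conditionally on all but two of the factors in each product. The cost of a step then does not depend on the number of factors. The proofs are written for $h$. For $H$, omit the terms $\lambda$ and $\log|a|$.

\begin{lemma}\label{l:step}
If $W,W',X,Y$ are i.i.d.\ and $a,b$ are nonzero constants, then
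\[
h(aWX+bW'Y)\leq h(aW+bW')+\delta+5\ts+\lambda.
\]
\end{lemma}

\noindent{\sc Proof. }
The variables $YW$ and $YW'$ are conditionally independent given $Y$. So, by data processing, $I(Y;Y(aW+bW'))\leq I(Y;YW,YW')\leq2\ts$. Equivalently,
\begin{equation}\label{eq:mult}
h(Y(aW+bW'))\leq h(aW+bW')+\lambda+2\ts.
\end{equation}
Put $U_1=aWX$, $U_2=bW'Y$ and $U_3=aWY$. As in~\cite[Lemma~7.3]{LGK}, the data processing inequality $I(U_1+U_2;U_2+U_3)\leq I(U_1,U_2;U_2+U_3)$ and subadditivity give
\[
h(U_1+U_2)\leq h(U_1-U_3)+h(U_2+U_3)-h(U_3|U_1,U_2).
\]
The term $h(U_2+U_3)$ is the left side of~\eqref{eq:mult}. The same estimate, applied to $W(X-Y)$, gives
\[
h(U_1-U_3)\leq\log|a|+h(X)+\delta+\lambda+2\ts.
\]
Finally,
\[
h(U_3|U_1,U_2)\geq h(aWY|W,X,W'Y)=\log|a|+\lambda+h(X)-\ts.
\]
Substituting these three bounds proves the lemma.
\qed

\medskip\noindent{\sc Proof of Theorem~\ref{t:ring}. }
Let $Z=AWX$ and $Z'=BW'Y$ be independent products of $n$ copies of $X$, where $A$ and $B$ each collect $n-2$ of the factors. We claim that
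\begin{equation}\label{eq:cond}
h(Z+Z'|A,B)\leq h(X)+\sigma+(n-1)(\delta+5\ts+\lambda).
\end{equation}
For $n=2$ this is Lemma~\ref{l:step} with $a=b=1$. For $n>2$, the lemma bounds the left side by $h(AW+BW'|A,B)+\delta+5\ts+\lambda$. Conditioning on only $n-3$ of the factors of each of $A$ and $B$ cannot decrease this entropy, and it produces the left side of~\eqref{eq:cond} for $n-1$. The claim follows by induction.

Since $Z'$ is independent of $(A,Z)$,
\begin{align}
h(Z+Z')-h(Z)&=I(Z';Z+Z')\leq I(Z';Z+Z'|A)\notag\\
&=h(Z+Z'|A,B)+I(B;Z+Z'|A)-h(Z|A).\label{eq:uncond}
\end{align}
Here $h(Z|A)=h(X)+\ts+(n-1)\lambda$. For independent copies $X_1,X_2,\ldots$ of $X$ and $k\geq2$, data processing gives
\begin{equation}\label{eq:prod}
h(X_1\cdots X_k)-h(X_1\cdots X_{k-1})-\lambda=I(X_k;X_1\cdots X_k)\leq I(X_k;X_1X_k)=\ts.
\end{equation}
Consequently,
\[
I(B;Z+Z'|A)\leq I(B;Z')=h(Z')-h(W'Y)-(n-2)\lambda\leq(n-2)\ts.
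\]
Inserting these estimates and~\eqref{eq:cond} into~\eqref{eq:uncond} yields
\[
I(Z';Z+Z')\leq(6n-8)\ts+(n-1)\delta+\sigma.
\]
Now let $Z_i=\prod_jX_{ij}$. For $i\geq2$, adding $Z_i$ to $Z_1+\cdots+Z_{i-1}$ raises the entropy by $I(Z_i;Z_1+\cdots+Z_i)\leq I(Z_i;Z_1+Z_i)$. Summing over $i$ completes the proof.
\qed\medskip

Suppose $X$ is discrete and $\sigma,\ts\leq\log K$. Then $\delta\leq2\log K$ by the Ruzsa triangle inequality, and Theorem~\ref{t:ring} together with~\eqref{eq:prod} gives
\begin{equation}\label{eq:K}
H\Big(\sum_{i=1}^m\prod_{j=1}^nX_{ij}\Big)\leq H(X)+\big[(n-1)+(m-1)(8n-9)\big]\log K.
\end{equation}
The corresponding bound in~\cite{LGK,MO} has $n^2+3n-3$ in place of $8n-9$. Our last example shows that, over general integral domains, the coefficient in~\eqref{eq:K} is optimal up to an absolute constant factor.

\begin{example}
Fix $m,n\geq2$ and $\varepsilon\in(0,1)$, and let $p$ be a large prime. In the polynomial ring $\mathbb{F}_p[z]$, take $X=Uz^\xi$, where $U$ is uniform on $\mathbb{F}_p\setminus\{0\}$ and $\xi$ is an independent Bernoulli$(\varepsilon)$ variable. Conditioning on the exponents shows that
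\[
H(X)=\log p+O(1),\qquad\ts=O(1),\qquad\sigma=2\varepsilon(1-\varepsilon)\log p+O(1).
\]
Given all $mn$ exponents, the sum of products has entropy at least $\log(p-1)$. When exactly one exponent equals $1$, it has entropy at least $2\log(p-1)$. Hence
\[
H\Big(\sum_{i=1}^m\prod_{j=1}^nX_{ij}\Big)-H(X)\geq mn\varepsilon(1-\varepsilon)^{mn-1}\log p-O(1).
\]
Letting $p\to\infty$ and then $\varepsilon\to0$, we see that no bound of the form~\eqref{eq:K} can hold with a coefficient of $\log K$ smaller than $mn/2$.
\end{example}

\end{document}
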